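\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\step}[1]{\par\medskip\noindent\underline{#1}\par\nopagebreak\medskip}
\newtheorem{thm}{Theorem}

\title[Regularization on decoupled chaoses of unbounded order]{Regularization along central convergence on decoupled Wiener chaoses of unbounded order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a real multilinear form in any number of independent Gaussian vectors, with variance one, and let $\eta=1-\sqrt{\pi/2}\,\E|F|$. We prove that, when $\eta$ is small, the normalized Malliavin derivative of $F$ has bounded negative moments up to the order $c/\eta$, and that the characteristic function of $F$ is at most $(1+\eta t^2)^{-c/\eta}$. The constant $c$ does not depend on the order of the chaos, and the exponent is optimal up to the value of $c$. Hence, for such forms, convergence in law to a Gaussian implies the uniform convergence of every derivative of the densities, however fast the orders grow. This solves, for decoupled chaoses, a problem raised by Herry, Malicet and Poly. A multivariate statement and the exact rate are given as well.

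\smallskip

Far from the Gaussian law, we show that the logarithm of the fourth moment can play the role of the degree in estimates of Carbery--Wright type. The main argument places the Gaussian vectors inside a holomorphic family of random vectors, built by Nevanlinna--Pick interpolation. A small ball event which is too likely forces a bounded holomorphic function to have many approximate zeros, and Julia's lemma limits their number.
\end{abstract}

\maketitle

\section{The case of decoupled chaoses close to the Gaussian law}

Let $X_1,\dots,X_d$ be independent standard Gaussian vectors of $\R^n$. We call \emph{decoupled chaos of order $d$} a random variable
\[
F=\sum_{i_1,\dots,i_d} a(i_1,\dots,i_d)\,X_{1,i_1}\cdots X_{d,i_d}.
\]
It belongs to the $d$-th Wiener chaos. Permanents, entries of products of independent Gaussian matrices and contractions of networks of independent Gaussian tensors are of this form. In each of these examples $d$ grows with the size of the model.

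Poly \cite{Poly} discovered that, on the second chaos, the square field $\Gamma[F,F]=|\nabla F|^2$ gains negative moments of every order as $\kappa_4(F)\to0$, and he obtained a partial result on the third chaos. Herry, Malicet and Poly \cite{HMP} proved the same fact on every chaos of fixed order. They deduced that central convergence implies there the convergence of all the derivatives of the densities, which they call \emph{superconvergence}. The optimal rates, still for a fixed order, were found in \cite{ENP,CCL}. The case of orders tending to infinity is raised as an open problem in \cite[Section 1.3.1]{HMP}. Hypercontractivity, induction on the order and the Carbery--Wright inequality \cite{CW} all deteriorate in that regime.

We solve this problem for decoupled chaoses. We do not solve it for arbitrary multiple integrals of unbounded order. It is convenient to allow vector values. Throughout the paper $T:(\R^n)^d\to\R^m$ is multilinear, $d\ge1$, and
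\begin{equation}\label{defV}
V=|T(X_1,\dots,X_d)|^2,\qquad \E(V)=1,\qquad \eta=1-\E\big(\sqrt V\big).
\end{equation}
Note that $0<2\eta=\E\big((\sqrt V-1)^2\big)\le\Var(V)$. A constant is called \emph{universal} if it depends on none of $d,n,m,T$.

\begin{thm}\label{main}
There is a universal constant $c\in(0,1)$ such that, whenever $\eta\le c$,
\begin{equation}\label{laplace}
\forall\lambda\ge0,\qquad \E\big(e^{-\lambda V/2}\big)\le(1+\eta\lambda)^{-c/\eta},
\end{equation}
and
\begin{equation}\label{negative}
2\le p\le\frac{c}{2\eta}\quad\Longrightarrow\quad\|V^{-1}\|_p\le\frac2c .
\end{equation}
With $\Var(V)$ in place of $\eta$, the bound \eqref{laplace} holds without any smallness assumption.
\end{thm}

Let us apply this to a decoupled chaos $F$ of order $d\ge2$ and variance one. Each $V^{(k)}=|\nabla_{X_k}F|^2$ is of the form \eqref{defV}. Given the vectors other than $X_k$, the variable $F$ is centered Gaussian with variance $V^{(k)}$. Therefore $\E(e^{itF})=\E(e^{-t^2V^{(k)}/2})$ and $\kappa_4(F)=3\Var(V^{(k)})$, and all the $V^{(k)}$ share the parameter
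\[
\eta(F)=1-\sqrt{\pi/2}\;\E|F|\le\kappa_4(F)/6 .
\]
Since $\Gamma[F,F]/d$ is the average of the $V^{(k)}$, convexity shows that it satisfies \eqref{laplace} and \eqref{negative} too. We also obtain, for every order,
\begin{equation}\label{fourier}
0\le\E\big(e^{itF}\big)\le\Big(1+\frac{\kappa_4(F)}{3}\,t^2\Big)^{-3c/\kappa_4(F)}.
\end{equation}
Only the value of $c$ can be improved. Indeed, $F=\langle X_1,X_2\rangle/\sqrt n$ has $\kappa_4(F)=6/n$, $\eta(F)\sim 1/(4n)$ and $\E(e^{itF})=(1+t^2/n)^{-n/2}$.

Theorem \ref{main} may be compared with the inequality of Paouris and Valettas \cite{PV}, which controls the lower tail of a convex function of a Gaussian vector by its variance. Our $V$ is only separately convex. Deviation and small ball estimates for random tensors, valid for more general entries but depending on the order, can be found in \cite{Ver,HP}.

Two ingredients of the proof are classical. Formula \eqref{R0} is the realization formula for rational inner matrix functions, see \cite{BGR}. Its probabilistic reading is a noisy, vector-valued form of an observation of Peres and Vir\'ag \cite{PeVi}: conditioning an i.i.d.\ Gaussian power series to vanish at a point multiplies it, in law, by a Blaschke factor.

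\begin{proof}
We shall construct random vectors $X_k(z)$, holomorphic in the unit disc. They will be independent standard Gaussian vectors at $z=1$, while $T(X_1(z),\dots,X_d(z))$ will be small at $J$ prescribed points. The letter $C$ denotes universal constants.

\step{Step 0) Notation and the martingale attached to $V$}

If $S$ is a multilinear map, $\|S\|$ is its Hilbert--Schmidt norm and $Sx$ is the map obtained by setting its first variable equal to $x$. Complex vectors $x$ are allowed. The $n\times n$ matrix $S^*S$ is defined by $\|Sx\|^2=x^*(S^*S)x$. For a complex matrix $R$ and a real standard Gaussian vector $G$,
\begin{equation}\label{iso}
\E\big(\|S(RG)\|^2\big)=\Tr(S^*S\,RR^*).
\end{equation}
Let $Y_1,\dots,Y_d$ be independent standard Gaussian vectors of $\R^n$, and set
\[
T_k=TY_1\cdots Y_k,\qquad V_k=\|T_k\|^2,\qquad A_k=\frac{T_{k-1}^*T_{k-1}}{V_{k-1}},\qquad a_k=\Tr(A_k^2).
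\]
Then $(V_k)$ is an almost surely positive martingale with $V_0=1$, and we identify $V$ with $V_d$. The matrix $A_k$ is nonnegative, has trace one and depends only on $Y_1,\dots,Y_{k-1}$. Moreover $V_k/V_{k-1}=\langle A_kY_k,Y_k\rangle$. We write $\hat\PP$ for the probability measure with density $V$.

Let $A\ge0$ have trace one, let $a=\Tr(A^2)$ and $q=\langle AY_1,Y_1\rangle$. We have $\E((q-1)^2)=2a$, $\E((q-1)^4)\le60a^2$ and $\E((1+\sqrt q)^4)\le30$. Two uses of the Cauchy--Schwarz inequality give
\[
4a^2\le\E\big((\sqrt q-1)^2\big)\,\E\big((q-1)^2(1+\sqrt q)^2\big)\le 43a\,\E\big((\sqrt q-1)^2\big).
\]
Since $2(q-\sqrt q)\le q\log q\le q^2-q$, it follows that
\begin{equation}\label{onestep}
\E(\sqrt q)\le1-\frac a{22},\qquad \frac a{11}\le\E(q\log q)\le2a .
\end{equation}

Fix $\lambda>0$ and put $L=-\log\E(e^{-\lambda V/2})$. Steps 1 to 4 prove that, for every $\sigma>0$,
\begin{equation}\label{key}
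\hat\PP\Big(\sum_{k=1}^d a_k>\sigma\Big)\le10^{-4}
\quad\Longrightarrow\quad
\lambda\le 2L\cdot400^{\,3+3600\,\sigma(L+2\sigma)} .
\end{equation}
To this end we fix an integer $J\ge3$, a number $\mu>0$, and the points $\theta_j=-j/(2J)$ for $1\le j\le J$.

\step{Step 1) Interpolating $J$ Gaussian constraints}

Let $A,B_1,\dots,B_J$ be deterministic nonnegative symmetric $n\times n$ matrices, with $\Tr A=1$. We construct an $n\times(n+nJ)$ matrix function $R$, holomorphic near the closed unit disc and real on the real axis, with the following properties.
\begin{itemize}
\item[(R1)] $R(1)=(I\;\;0)$. On the closed disc, $\|R(z)\|_{op}\le1$ and $\|R'(z)\|_{op}$ is bounded in terms of $J$ and $\mu$ only.
\item[(R2)] $R(\theta_j)R(\theta_j)^*=(C_j^{-1}+B_j)^{-1}$, where the matrix $C_j$ satisfies $0<C_j\le I$ and \emph{does not depend on $B_j$}.
\end{itemize}

Set
\[
P(z)=e^{-\mu(1-z)A},\qquad \tilde B_j=P(\theta_j)B_jP(\theta_j),\qquad D_j=\tilde B_j(I+\tilde B_j)^{-1}.
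\]
On $(\R^n)^J$, let $\Theta$ and $u$ be the block diagonal matrices with blocks $\theta_jI$ and $(1-\theta_j^2)^{1/2}(I-D_j)^{1/2}$. Let $v:\R^n\to(\R^n)^J$ have blocks $(1-\theta_j^2)^{1/2}D_j^{1/2}$, and let $U=(v\;\;u)$. The matrix
\[
Q=\sum_{l\ge0}\Theta^lUU^*\Theta^l
\]
is positive definite, its diagonal blocks are equal to $I$, and $Q-\Theta Q\Theta=UU^*$. We define
\begin{equation}\label{R0}
R_0(z)=(I\;\;0)-(1-z)\,v^*(I-z\Theta)^{-1}Q^{-1}(I-\Theta)^{-1}U
\end{equation}
and $R(z)=P(z)R_0(z)$. Comparing the coefficients of $Q,\Theta Q,Q\Theta$ and $\Theta Q\Theta$ shows that
\begin{multline*}
(1-z)(I-\bar z\Theta)Q(I-\Theta)+(1-\bar z)(I-\Theta)Q(I-z\Theta)\\
-|1-z|^2(Q-\Theta Q\Theta)=(1-|z|^2)(I-\Theta)Q(I-\Theta).
\end{multline*}
Multiply on the left by $v^*(I-z\Theta)^{-1}Q^{-1}(I-\Theta)^{-1}$ and on the right by the adjoint of this matrix. We get
\begin{equation}\label{defect}
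I-R_0(z)R_0(z)^*=(1-|z|^2)\,v^*(I-z\Theta)^{-1}Q^{-1}(I-\bar z\Theta)^{-1}v .
\end{equation}
Thus $R_0(z)$ is a contraction for $|z|\le1$, and so is $P(z)$. The function $R_0(z)\prod_j(1-z\theta_j)$ is a polynomial of degree at most $J$, bounded by $2^J$ on the disc. This bounds $R_0'$, and (R1) follows.

To check (R2), take independent standard Gaussian vectors $\xi_l,\xi'_j$ of $\R^n$ and set
\[
f_j=(1-\theta_j^2)^{1/2}\sum_{l\ge0}\theta_j^l\xi_l,\qquad
\zeta_j=(I+\tilde B_j)^{-1/2}\big(\tilde B_j^{1/2}f_j+\xi'_j\big).
\]
Then $\Cov(f_j)=I$, $\Cov(\zeta)=Q$ and $\Cov(\zeta,f_j)=(1-\theta_j^2)^{1/2}(I-\theta_j\Theta)^{-1}v$. By \eqref{defect}, $R_0(\theta_j)R_0(\theta_j)^*$ is the conditional covariance of $f_j$ given $\zeta$. Let $\tilde C_j$ be its conditional covariance given $(\zeta_i)_{i\ne j}$ only. It satisfies $0<\tilde C_j\le I$ and does not involve $B_j$. The further observation of $\tilde B_j^{1/2}f_j+\xi'_j$ adds $\tilde B_j$ to the inverse covariance. Hence $R_0(\theta_j)R_0(\theta_j)^*=(\tilde C_j^{-1}+\tilde B_j)^{-1}$, and (R2) holds with $C_j=P(\theta_j)\tilde C_jP(\theta_j)$.

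\step{Step 2) Bounding the derivative at $1$ by determinants}

Set
\begin{equation}\label{gain}
g_j=\log\det(I+B_j)-\log\det(I+C_jB_j)\ge0 .
\end{equation}
We claim that
\begin{equation}\label{cost}
\Tr\big(AR'(1)R(1)^*\big)\le3\mu\Tr(A^2)+\frac4\mu\sum_{j=1}^Jg_j .
\end{equation}
Write $g_j=g_j'+g_j''$, with $g_j'=\log\det(I+B_j)-\log\det(I+\tilde B_j)$. Expand $\det(I+e^{tA}\tilde B_je^{tA})$ in principal minors, in an eigenbasis of $A$. It is a sum of exponentials of $t$ with nonnegative coefficients, so its logarithm is convex. The derivative of this logarithm at $0$ is $2\Tr(AD_j)$. Taking $t=\mu(1-\theta_j)\ge\mu$ gives
\begin{equation}\label{g1}
g_j'\ge2\mu\Tr(AD_j).
\end{equation}
Next, $g_j''=\log\det(I+\tilde B_j)-\log\det(I+\tilde C_j\tilde B_j)$, that is
\[
g_j''=-\log\det\Cov\big(\zeta_j\mid\zeta_i,\,i\ne j\big)\ge-\log\det\Cov\big(\zeta_j\mid\zeta_i,\,i<j\big).
\]
Let $(x_i)$ be an orthonormal eigenbasis of $Q$, with eigenvalues $\gamma_i$. Summing over $j$ and using $\Tr Q=nJ$, we obtain
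\begin{equation}\label{g2}
\sum_jg_j''\ge-\log\det Q=\sum_i(\gamma_i-1-\log\gamma_i)\ge\frac12\sum_{\gamma_i<1/4}\log_4\frac1{\gamma_i}.
\end{equation}

Put $w=(I-\Theta)^{-1}v$ and $y_i=w^*x_i$. By \eqref{R0},
\[
R'(1)R(1)^*=\mu A+\rho,\qquad \rho=w^*Q^{-1}w=\sum_i\frac{y_iy_i^*}{\gamma_i}.
\]
The matrix $\beta=(I+\Theta)(I-\Theta)^{-1}$ lies between $0$ and $I$, and
\[
ww^*\le(I-\Theta)^{-1}(Q-\Theta Q\Theta)(I-\Theta)^{-1}=\tfrac12(\beta Q+Q\beta).
\]
Testing on $x_i$, and computing $w^*w$ directly, we find
\begin{equation}\label{yi}
|y_i|^2\le\gamma_i,\qquad w^*w=\sum_j\frac{1+\theta_j}{1-\theta_j}D_j\le\sum_jD_j .
\end{equation}

Let $e\in\R^n$ be a unit vector and $N\ge0$ an integer. We split
\[
we=\sum_{l<N}\Theta^lve+\Theta^Nwe.
\]
For every $x$ we have $\langle x,\sum_{l<N}\Theta^lve\rangle^2\le N\sum_l|v^*\Theta^lx|^2\le N\langle Qx,x\rangle$. So the image of the first term under $Q^{-1/2}$ has squared norm at most $N$. The second term has squared norm at most $4^{-N}|we|^2$. Projecting onto the eigenvectors with $\gamma_i\ge4^{-N-1}$ gives
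\begin{equation}\label{large}
\sum_{\gamma_i\ge4^{-N-1}}\frac{\langle y_i,e\rangle^2}{\gamma_i}\le2N+8|we|^2 .
\end{equation}
Now let $e$ run through an orthonormal eigenbasis of $A$, with eigenvalues $\alpha_e$, and apply \eqref{large} with $N=\lfloor\mu\alpha_e\rfloor$. Any index $i$ left out of \eqref{large} satisfies $\gamma_i<1/4$ and $\mu\alpha_e<\log_4(1/\gamma_i)$. Consequently
\[
\Tr(A\rho)\le2\mu\Tr(A^2)+8\Tr(Aw^*w)+\frac1\mu\sum_{\gamma_i<1/4}\frac{|y_i|^2}{\gamma_i}\log_4\frac1{\gamma_i}.
\]
By \eqref{g1}, \eqref{g2} and \eqref{yi}, the last two terms are at most $\frac4\mu\sum_jg_j'$ and $\frac2\mu\sum_jg_j''$ respectively. This proves \eqref{cost}.

\step{Step 3) A holomorphic family of random vectors}

For a real multilinear map $S$ of order $r\ge0$, let
\[
W(S)=\E\big(e^{-\lambda|S(X_1,\dots,X_r)|^2/2}\big),
\]
so that $W(T)=e^{-L}$. If $r\ge1$, let $\nu_S$ be the law of the matrix $\lambda M^*M$, where $M$ is the random linear map $x\mapsto S(x,X_2,\dots,X_r)$. Then
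\begin{equation}\label{mixture}
W(Sx)=\int e^{-\langle Bx,x\rangle/2}\,\nu_S(dB).
\end{equation}
Integrating in $x$ shows that $\pi_S(dB)=W(S)^{-1}\det(I+B)^{-1/2}\nu_S(dB)$ is a probability measure.

We define recursively a filtration $(\mathcal F_k)$ and random multilinear maps $S_k(z)$ of order $d-k$, real for real $z$, starting from $S_0(z)=T$. Given $\mathcal F_{k-1}$, we proceed as follows.
\begin{itemize}
\item Draw independently $B_{k,j}$ with law $\pi_{S_{k-1}(\theta_j)}$, for $1\le j\le J$. Let $\mathcal G_k$ be generated by $\mathcal F_{k-1}$ and these matrices.
\item Let $R_k$ and $g_{k,j}$ be given by Step 1 and \eqref{gain}, for these matrices and $A=S_{k-1}(1)^*S_{k-1}(1)/\|S_{k-1}(1)\|^2$.
\item Draw a standard Gaussian vector $G_k$ of $\R^{n+nJ}$, independent of $\mathcal G_k$. Set $X_k(z)=R_k(z)G_k$ and $S_k(z)=S_{k-1}(z)X_k(z)$. Let $\mathcal F_k$ be generated by $\mathcal G_k$ and $G_k$.
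\end{itemize}
By (R1) the vectors $Y_k=X_k(1)$ are independent and standard Gaussian. We use them in Step 0, so that $S_k(1)=T_k$ and the matrix $A$ used at stage $k$ is $A_k$. By (R1) and \eqref{iso}, for each $|z|\le1$ the sequence $\|S_k(z)\|^2$ is a supermartingale starting from $1$.

Fix $j$ and $k$, write $S=S_{k-1}(\theta_j)$, and condition on $\mathcal F_{k-1}$ and $(B_{k,i})_{i\neq j}$. The matrix $C_j$ of (R2) is then fixed. The pair $(B_{k,j},X_k(\theta_j))$ has conditional law
\[
\frac{1}{W(S)}\,\frac{\det(I+C_jB)^{1/2}}{\det(I+B)^{1/2}}\;e^{-\langle Bx,x\rangle/2}\;\nu_S(dB)\;\mathcal N(0,C_j)(dx).
\]
The ratio of determinants is $e^{-g_{k,j}/2}$. Integrating first in $B$ with \eqref{mixture}, we find
\[
\E\Big(\frac{e^{g_{k,j}/2}}{W(S_k(\theta_j))}\,\Big|\,\mathcal F_{k-1}\Big)=\frac1{W(S_{k-1}(\theta_j))}.
\]
Setting $\Lambda_j=\sum_{k=1}^dg_{k,j}\ge0$, we obtain by iteration
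\[
\E\Big(\exp\big(\tfrac\lambda2|S_d(\theta_j)|^2+\tfrac12\Lambda_j\big)\Big)=e^L .
\]
In particular, by Jensen's inequality,
\begin{equation}\label{two}
\E\big(|S_d(\theta_j)|^2\big)\le\frac{2L}\lambda,\qquad \E\big(e^{\Lambda_j/2}\big)\le e^L .
\end{equation}

\step{Step 4) Counting approximate zeros}

Let $\sigma$ satisfy the hypothesis of \eqref{key}. Let $\tau$ be the largest $k\in\{0,\dots,d\}$ such that $a_1+\dots+a_k\le\sigma$. The event $\{\tau\ge k\}$ belongs to $\mathcal F_{k-1}$, so $\tau$ is a stopping time. With the bilinear pairing of tensors, define
\[
h(z)=\E\langle S_d(z),S_d(1)\rangle,\qquad h_\tau(z)=\E\langle S_\tau(z),S_\tau(1)\rangle .
\]
By (R1) and dominated convergence, these functions are holomorphic in the disc, of class $\mathcal C^1$ up to the boundary, and real on $[-1,1]$. Optional stopping gives $h_\tau(1)=1$ and $\E(V_\tau\mathbf 1_{\tau<d})=\hat\PP(\tau<d)$. Together with the Cauchy--Schwarz inequality it also gives
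\begin{equation}\label{hh}
|h|\le1,\qquad|h_\tau|\le1,\qquad|h-h_\tau|\le2\,\hat\PP(\tau<d)^{1/2}\le\frac1{50}.
\end{equation}

We first bound $h'_\tau(1)$ from above. Since $S_k'(1)=S_{k-1}'(1)Y_k+T_{k-1}R_k'(1)G_k$,
\[
\E\big(\langle S_k'(1),T_k\rangle\mid\mathcal G_k\big)=\langle S_{k-1}'(1),T_{k-1}\rangle+V_{k-1}\Tr\big(A_kR_k'(1)R_k(1)^*\big).
\]
On $\{\tau\ge k\}$ we have $V_{k-1}=\E(V_\tau\mid\mathcal G_k)$. Summing over $k\le\tau$ and using \eqref{cost},
\[
h_\tau'(1)=\E\Big(V_\tau\sum_{k\le\tau}\Tr\big(A_kR_k'(1)R_k(1)^*\big)\Big)\le3\mu\sigma+\frac4\mu\sum_{j=1}^J\E(V_\tau\Lambda_j).
\]
In the same way, \eqref{onestep} gives $\E(V_\tau\log V_\tau)\le2\E(V_\tau\sum_{k\le\tau}a_k)\le2\sigma$. The entropy inequality and \eqref{two} then yield
\[
\tfrac12\E(V_\tau\Lambda_j)\le\E(V_\tau\log V_\tau)+\log\E\big(e^{\Lambda_j/2}\big)\le2\sigma+L .
\]
Choosing $\mu^2=8J(L+2\sigma)/(3\sigma)$, we arrive at
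\begin{equation}\label{upper}
h_\tau'(1)\le10\sqrt{J\sigma(L+2\sigma)} .
\end{equation}

Suppose now that $\lambda\ge2L\cdot400^J$. By \eqref{two}, $|h(\theta_j)|\le20^{-J}$ for all $j$. The Lagrange polynomial $\ell$ interpolating $h$ at these points satisfies, on the closed disc,
\[
|\ell|\le20^{-J}\sum_{j=1}^J\frac{(3J)^{J-1}}{(j-1)!\,(J-j)!}\le\frac16\Big(\frac{6e}{20}\Big)^J\le\frac1{10}.
\]
The function $h-\ell$ vanishes at each $\theta_j$. By the maximum principle,
\[
|h(z)-\ell(z)|\le\frac{11}{10}\prod_{j=1}^J\Big|\frac{z-\theta_j}{1-\theta_jz}\Big| .
\]
Define $r\in[0,1)$ by $\frac{1-r}{1+r}=\frac3J$. With $t_j=\frac{1-\theta_j}{1+\theta_j}\in(1,3]$, the $j$-th factor at $z=r$ equals $\frac{t_j-3/J}{t_j+3/J}\le e^{-2/J}$. Hence $|h(r)|\le\frac1{10}+\frac{11}{10}e^{-2}<\frac14$, and $|h_\tau(r)|<\frac13$ by \eqref{hh}. Julia's lemma (the Schwarz--Pick inequality between $r$ and a point tending to $1$) gives
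\[
\frac12\le\frac{1-h_\tau(r)}{1+h_\tau(r)}\le h_\tau'(1)\,\frac{1-r}{1+r}=\frac{3\,h_\tau'(1)}J .
\]
With \eqref{upper}, this forces $J\le3600\,\sigma(L+2\sigma)$. The supposition is therefore false for $J=3+\lfloor3600\,\sigma(L+2\sigma)\rfloor$, and \eqref{key} is proved.

\step{Step 5) Conclusion}

By \eqref{onestep}, $\sqrt{V_k}\exp\big((a_1+\dots+a_k)/22\big)$ is a supermartingale. Using $e^x\ge1+x$, we get $\E(\sqrt V\sum_ka_k)\le22\eta$. Besides, $\E|V-\sqrt V|\le\sqrt{2\eta}$ by the Cauchy--Schwarz inequality. Thus
\[
\hat\PP\Big(\sum_ka_k>\sigma\Big)\le\frac{22\eta}\sigma+\sqrt{2\eta}.
\]
If $\eta\le10^{-9}$, we may apply \eqref{key} with $\sigma=10^6\eta\le1$. It gives
\[
\eta\lambda\le C\eta L\,e^{C\eta L}\le e^{2C\eta L}-1,
\]
which implies \eqref{laplace} with $c=\min(10^{-9},1/(2C))$.

The right-hand side of \eqref{laplace} equals $\E(e^{-\lambda\eta Z})$, where $Z$ is a Gamma variable with shape $c/\eta$. Integrating against $\lambda^{p-1}d\lambda$, we get for $2\le p\le c/(2\eta)$
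\[
\|V^{-1}\|_p\le\frac{\|Z^{-1}\|_{\lceil p\rceil}}{2\eta}\le\frac1{2\eta\,(c/\eta-\lceil p\rceil)}\le\frac2c .
\]

Finally, $(1+x\lambda)^{-c/x}$ is nondecreasing in $x$, so $\eta$ may be replaced by $\Var(V)$ in \eqref{laplace} when $\Var(V)\le c$. In general, the average of $N$ independent copies of $V$ is again of the form \eqref{defV}, with variance $\Var(V)/N$. For $N$ large we apply the bound to this average, with $N\lambda$ in place of $\lambda$, and take $N$-th roots.
\end{proof}

\section{Multivariate case and convergence of the densities}

We now consider a vector $F=(F_1,\dots,F_q)$ of decoupled chaoses in the same variables $X_1,\dots,X_d$, with $d\ge2$ and $\Cov(F)=I_q$. We set
\[
\eta(F)=\max_{|u|=1}\eta\big(\langle u,F\rangle\big),
\]
and we denote by $\varphi$ the standard Gaussian density of $\R^q$. The constant $c$ is that of Theorem \ref{main}.

\begin{thm}\label{densities}
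Let $r\ge0$ be an integer. If $\eta(F)\le c/(4(q+r))$, then $F$ has a density $p_F$ of class $\mathcal C^r$ and
\begin{equation}\label{local}
\max_{|\alpha|\le r}\ \sup_{x\in\R^q}\big|\partial^\alpha p_F(x)-\partial^\alpha\varphi(x)\big|\le C_{q,r}\,\eta(F),
\end{equation}
where $C_{q,r}$ depends only on $q$ and $r$. In particular, if a sequence of such vectors, of arbitrary orders, converges in law to $\mathcal N(0,I_q)$, then each derivative of the densities eventually exists and converges uniformly.
\end{thm}

For $q=1$ the rate is exact for every $F$. Indeed, with $V=|\nabla_{X_d}F|^2$, Jensen's inequality gives
\[
p_F(0)-\varphi(0)=\frac{\E(V^{-1/2})-1}{\sqrt{2\pi}}\ge\frac{\eta(F)}{\sqrt{2\pi}}.
\]

It matters that the hypothesis bears on $\eta$ rather than on $\kappa_4$, because for unbounded orders central convergence does not force $\kappa_4\to0$. Take the normalized sum of $\lfloor(5/2)^d\rfloor$ independent products of $d$ independent standard Gaussian variables. Its fourth cumulant tends to infinity. However $\E(G^2\log G^2)<\log(5/2)$ for a standard Gaussian variable $G$, so the von Bahr--Esseen inequality shows that $V\to1$ in $L^{1+\delta}$ for small $\delta$. Theorem \ref{densities} thus applies.

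\begin{proof}
Write $\eta=\eta(F)$. Let $\xi=tu$ with $|u|=1$, and let $s=t^2/2$. The variable $V=|\nabla_{X_d}\langle u,F\rangle|^2$ has parameter at most $\eta$, so it satisfies \eqref{laplace} and \eqref{negative} with this $\eta$. Since $\E(V)=1$,
\[
\E\big(e^{i\langle\xi,F\rangle}\big)-e^{-s}=\E\big(\psi(V)\big),\qquad \psi(x)=e^{-sx}-e^{-s}+se^{-s}(x-1)\ge0 .
\]
Put $\epsilon_0=c/(2e)$. By \eqref{negative} and Markov's inequality, $\PP(V<\epsilon_0)\le e^{-c/(2\eta)}$. For $x\ge\epsilon_0$ we have
\[
\psi(x)\le C(1+s^2)e^{-\epsilon_0s}(\sqrt x-1)^2 .
\]
This follows from Taylor's formula if $x\le4$, and from $\psi(x)\le se^{-s}(x-1)$ if $x>4$. For $x<\epsilon_0$ we use $\psi(x)\le e^{-sx}$, and then the Cauchy--Schwarz inequality. We obtain
\[
0\le\E\big(e^{i\langle\xi,F\rangle}\big)-e^{-s}\le C\eta(1+s^2)e^{-\epsilon_0s}+e^{-c/(4\eta)}(1+2\eta t^2)^{-c/(2\eta)}.
\]
Since $N=q+r\le c/(2\eta)$, the last term is at most $C\eta(1+ct^2/N)^{-N}$. This bound remains integrable on $\R^q$ after multiplication by $1+|\xi|^r$, and Fourier inversion gives \eqref{local}.

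Along a sequence converging in law to $\mathcal N(0,I_q)$, the functions $u\mapsto\E|\langle u,F\rangle|$ are $1$-Lipschitz. By uniform integrability they converge pointwise on the unit sphere to $\sqrt{2/\pi}$. The convergence is therefore uniform, and $\eta(F)\to0$.
\end{proof}

For a fixed order the decoupling assumption can be removed, so that \eqref{fourier} contains the convergence of densities of \cite[Theorem 2]{HMP}. Let $F=I_d(f)$ be any multiple integral of variance one. By approximation we may assume that it is a polynomial in a standard Gaussian vector $X$ of $\R^n$. Set $\tilde F=\sqrt{d!}\,f(X_1,\dots,X_d)$. Write $X=(X_1+\dots+X_d)/\sqrt d$ and apply the Cauchy--Schwarz inequality once for each $X_k$ (Weyl differencing). This gives
\[
\big|\E(e^{itF})\big|^{2^d}\le\E\big(e^{itb_d\tilde F}\big),\qquad b_d^2=d!\,(2/d)^d .
\]
By Wick's formula, $\kappa_4(\tilde F)$ is a sum of $3^d-3$ terms. Each is bounded by $d!^2\|f\otimes_lf\|^2$ for some $1\le l\le d-1$, hence by $\kappa_4(F)$, see \cite[Section 5.2]{NP}. For fixed $d$, \eqref{fourier} thus gives uniform Fourier decay of any prescribed order once $\kappa_4(F)$ is small enough.

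\section{The case of a large fourth moment}

We return to \eqref{defV} and no longer assume that $V$ is close to $1$. Set
\[
K=\E(V^2),\qquad H=\E(V\log V)\le\log K .
\]
The Paley--Zygmund inequality gives $\PP(V\ge1/2)\ge1/(4K)$, which leaves open the possibility that $V$ is extremely small most of the time. The Carbery--Wright inequality \cite{CW} gives $\PP(V\le\epsilon)\le Cd\,\epsilon^{1/(2d)}$, which is informative only when $\epsilon$ is superexponentially small in $d$. The next theorem shows that the typical size of $V$ is never below a fixed power of $1/K$.

\begin{thm}\label{far}
There is a universal constant $C$ such that
\begin{equation}\label{logV}
\E(\log V)\ge-CH\ge-C\log K
\end{equation}
and, for every $\epsilon\in(0,1)$,
\begin{equation}\label{smallball}
\PP(V\le\epsilon)\le C\min\Big(\frac{1+H}{\log(1/\epsilon)},\ e^{CH}\,\epsilon^{\frac1{C(1+H)}}\Big).
\end{equation}
\end{thm}

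For the square of a product of $d$ independent Gaussian variables, the three terms of \eqref{logV} are proportional to $d$. So \eqref{logV} is optimal up to $C$.

Complex multilinear forms in complex Gaussian vectors are covered, being real multilinear maps with values in $\R^2$. For the permanent of a complex Gaussian matrix of size $d$, one has $K=d+1$ by \cite{AA}. This single computation now shows that $|\mathrm{Per}|^2\ge d!\,(d+1)^{-C}$ with probability at least $0.99$. For the permanent itself more is known: Koehler and Leung \cite{KL} have proved the anticoncentration conjecture of \cite{AA}, in which the failure probability is also polynomially small. Theorem \ref{far} does not recover this. On the other hand, it applies to every multilinear form with a polynomially bounded normalized fourth moment, with no further structure.

\begin{proof}
We keep the notation of Step 0 in the proof of Theorem \ref{main}.

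\step{Step 1) The second bound in \eqref{smallball}}

By \eqref{onestep},
\[
\Omega:=\hat\E\Big(\sum_ka_k\Big)=\sum_k\E(V_{k-1}a_k)\le11H .
\]
By Markov's inequality, \eqref{key} applies with $\sigma=1+11\cdot10^4H$. It gives $\log\lambda\le C\sigma(L+\sigma)$, that is $e^{-L}\le e^\sigma\lambda^{-1/(C\sigma)}$. It remains to note that $\PP(V\le1/\lambda)\le e^{1/2-L}$.

\step{Step 2) A contraction which compensates the change of measure}

Let $A,B$ be nonnegative symmetric matrices with $\Tr A=1$ and $B\ne0$, and let $Y$ be standard Gaussian. For real $z$ put $B_z=e^{-zA}Be^{-zA}$ and $\phi(z)=\E\log\langle B_zY,Y\rangle$. We claim that
\begin{equation}\label{compensate}
\forall z\ge1,\qquad\E\big(\langle AY,Y\rangle\log\langle B_zY,Y\rangle\big)\le\phi(0).
\end{equation}

The function $\phi$ is convex. This is akin to the (B) theorem of \cite{CFM}, and here is a direct argument. By expansion in principal minors, $\chi(t,z)=\log\det(I+e^tB_z)$ is jointly convex. It increases from $0$ to $\infty$ in $t$. For $y>0$, the solution $t_y(z)$ of $\chi(t,z)=2y$ is therefore concave in $z$. If $\mathcal E$ is an independent standard exponential variable, then
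\[
\PP\Big(\log\frac{2\mathcal E}{\langle B_zY,Y\rangle}>t\Big)=e^{-\chi(t,z)/2}=\PP\big(t_{\mathcal E}(z)>t\big).
\]
Hence $\phi(z)=\E\log(2\mathcal E)-\E(t_{\mathcal E}(z))$ is convex. It is bounded above by $\log\Tr B$ on $[0,\infty)$, so it is nonincreasing there.

The density of $e^{-tA}Y$ with respect to the law of $Y$ has derivative $1-\langle Ay,y\rangle$ at $t=0$. The left-hand side of \eqref{compensate} thus equals $\phi(z)-\phi'(z)$. This is at most $\phi(z-1)\le\phi(0)$, as claimed.

For $\operatorname{Re}z\ge0$ define
\[
\Psi(z)=T\big(e^{-zA_1}Y_1,\dots,e^{-zA_d}Y_d\big).
\]
By \eqref{iso}, $\E(|\Psi(z)|^2)\le1$. Under $\hat\PP$, the conditional law of $Y_k$ given $Y_1,\dots,Y_{k-1}$ has density $\langle A_ky,y\rangle$ with respect to the Gaussian measure. Fix a real $z\ge1$. Replace the arguments of $T$ in $\Psi(z)$ by new independent standard Gaussian vectors, one at a time, from the last to the first. At each replacement \eqref{compensate} applies, conditionally on the earlier $Y_l$ and on the vectors already introduced. We get
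\begin{equation}\label{slit}
\forall z\ge1,\qquad\hat\E\big(\log|\Psi(z)|^2\big)\le\E(\log V).
\end{equation}

\step{Step 3) Comparing two slopes at the origin}

Let $\delta=H-\E(\log V)$, which is finite and positive. For $\epsilon>0$ the function
\[
m_\epsilon(z)=\hat\E\Big(\log\frac{|\Psi(z)|^2+\epsilon}V\Big)
\]
is continuous and subharmonic in the right half-plane. By Jensen's inequality it is at most $\log(1+\epsilon)\le\epsilon$. As $\epsilon\downarrow0$ it decreases to a limit which is at most $-\delta$ on $[1,2]$, by \eqref{slit}. By compactness, $m_\epsilon\le-\delta/2$ on $[1,2]$ for $\epsilon$ small enough.

Let $\omega$ be the harmonic measure of $[1,2]$ in $\{\operatorname{Re}z>0\}\setminus[1,2]$. By Hopf's lemma, $\omega(\alpha)\ge c_1\alpha$ for $0<\alpha\le1/2$, with $c_1>0$ universal. The two-constants theorem gives, for small $\alpha>0$,
\begin{equation}\label{slope1}
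m_{\alpha^2}(\alpha)\le\alpha^2-c_1\alpha\delta/2 .
\end{equation}

For a lower bound, set $\xi=|\Psi(\alpha)|^2+\alpha^2$ and $\Delta=\Psi(\alpha)-\Psi(0)$. We have $|\Delta|\le\alpha d\prod_k|Y_k|$ and $\xi-V=2\langle\Psi(\alpha),\Delta\rangle-|\Delta|^2+\alpha^2$. From $\log x\ge1-1/x$ we deduce
\[
V\log\frac\xi V\ge\xi-V-\frac{(\xi-V)^2}\xi\ge\xi-V-3\Big(4|\Delta|^2+\frac{|\Delta|^4}{\alpha^2}+\alpha^2\Big).
\]
Moreover $\E\langle\Psi'(0),\Psi(0)\rangle=-\sum_k\E(V_{k-1}a_k)=-\Omega$. Therefore
\begin{equation}\label{slope2}
m_{\alpha^2}(\alpha)\ge-2\Omega\alpha-O(\alpha^2),
\end{equation}
where the implied constant may depend on $T$. Dividing \eqref{slope1} and \eqref{slope2} by $\alpha$ and letting $\alpha\to0$ gives $c_1\delta\le4\Omega\le44H$. This proves \eqref{logV}.

Since $\E((\log V)_+)\le\E(V)=1$, we have $\E((\log V)_-)\le1+CH$. The first bound in \eqref{smallball} follows from Markov's inequality.
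\end{proof}

\end{document}
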